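\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\boxtimes$}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Robin eigenvalues in a blunted cusp]{Sharp asymptotics of the Robin spectrum in a domain with a blunted cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Robin Laplacian in a domain obtained by cutting a piece of length $\e$ off a power cusp of order $p\ge2$. For $p=2$ and a Robin coefficient above a threshold, Nazarov, Popoff and Taskinen found an eigenvalue within $O(\e)$ of a fixed eigenvalue of a suitable self-adjoint extension in the cuspidal domain. We prove that all the eigenvalues, with their multiplicities and numbers, follow a single monotone curve $L$:
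$$|\arctan\lambda_m^\e-\arctan L(T(\e)-2\pi m)|\le C\e^{1+p/2},$$
where $T$ is explicit and $C$ is independent of $m$ and $\e$. This holds for $p=2$ at and above the threshold, and for every $p>2$ with any positive coefficient. Except possibly at the threshold, no choice of extensions gives a better exponent. We also compute the correction term and the speed of the plummeting eigenvalues, determine all negative eigenvalues up to a bounded error, and show that the stable eigenvalues converge exponentially.
\end{abstract}
\maketitle

\section{Introduction.}

\subsection{Statement of the problem.}
Let $n\ge2$, $p\ge2$, and let $\omega\subset\R^{n-1}$ be a bounded Lipschitz domain. Let $\Omega\subset\R^n$ be a bounded domain which near the origin $\cO$ is the cusp
$$\Pi^d=\{x=(y,z)\in\R^{n-1}\times\R:\ 0<z<d,\ \eta=z^{-p}y\in\omega\},$$
with a small $d\le1$, and which is Lipschitz at all other boundary points. In the blunted domain $\Omega^\e=\Omega\smallsetminus\overline{\Pi^\e}$ the problem
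\begin{equation}\label{P}
-\Delta u=\lambda u\ \text{ in }\Omega^\e,\qquad \partial_\nu u=au\ \text{ on }\partial\Omega^\e,
\end{equation}
with the outward normal $\nu$, defines a self-adjoint operator $\cB^\e$ with eigenvalues $\lambda_1^\e\le\lambda_2^\e\le\dots\to+\infty$. It is convenient to put $\lambda_m^\e=-\infty$ for $m\le0$. Set
$$\gamma=n-\frac32,\qquad a_\dagger=\gamma^2\frac{|\omega|}{|\partial\omega|},\qquad A=a\frac{|\partial\omega|}{|\omega|},\qquad h(t)=t^{1+p/2},$$
where $|\partial\omega|=2$ if $n=2$. Throughout the paper we are in one of two cases:
\begin{itemize}
\item \emph{above the threshold}: $p=2$ and $a>a_\dagger$, or $p>2$ and $a>0$;
\item \emph{at the threshold}: $p=2$ and $a=a_\dagger$.
\end{itemize}
The question is how $\lambda_m^\e$ behaves as $\e\to+0$.

\subsection{Earlier results.}
Nazarov and Taskinen \cite{NT1,NT2} showed that in a sufficiently sharp cusp the Robin Laplacian fails to be self-adjoint, and that its self-adjoint extensions have discrete spectra which need not be bounded below. For $1<p<2$ this does not occur. In that range the limit $a\to+\infty$ is described by a one-dimensional operator, see Kova\v r\'\i k and Pankrashkin \cite{KP} and Pankrashkin, Sk and Vogel \cite{PSV}.

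The closest work is that of Nazarov, Popoff and Taskinen \cite{NPT}, who treat $p=2$. They model \eqref{P} by an extension $\cA_\theta$ whose parameter grows like $|\ln\e|$. Their main result, \cite[Thm.\,4.3]{NPT}, concerns $a>a_\dagger$ and a fixed $\lambda\in\R$. Along a sequence $\e_k\to0$ for which $\lambda$ is an eigenvalue of the model, it gives an eigenvalue of \eqref{P} within $O(\e_k)$ of $\lambda$. This is called \emph{blinking}, and the descent of the model eigenvalues is called \emph{plummeting}. They also show that trapped modes produce \emph{stable} eigenvalues, with error $O(\e^N)$ for every $N$. These results do not exclude further eigenvalues, and they determine neither multiplicities nor the number $m$.

Related effects are known for the Steklov problem \cite{NT3}, in elasticity \cite{Na}, and for a singular Robin coefficient \cite{NP}. Chesnel, Claeys and Nazarov \cite{CCN} compared the spectrum of a plasmonic problem in a rounded corner with that of a log-periodic family of extensions. We know of no result on \eqref{P} that goes beyond \cite{NPT}, and of none for $p>2$.

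\subsection{Results and plan of the paper.}
Section 2 gives estimates near the tip that hold simultaneously for the sharp and the blunted cusp. They also lead to a short construction of the extensions $\cA_\theta$, cf.\ \cite{NT2,NPT}. In Section 3 we assemble the spectra of all extensions into one continuous non-increasing function $L$, so that the eigenvalues of $\cA_\theta$ are $L(\theta-2\pi m)$, $m\in\Z$.

The main result is Theorem \ref{main}: with the explicit phase \eqref{T},
$$\sup_{m\in\Z}\big|\arctan\lambda_m^\e-\arctan L(T(\e)-2\pi m)\big|\le C\e^{1+p/2}.$$
In the setting of \cite{NPT}, the existence of one eigenvalue with error $O(\e)$ is thus replaced by a numbered correspondence between the two spectra with error $O(\e^2)$. Above the threshold, Theorem \ref{second} gives the next term and the derivative $d\lambda_m^\e/d\e$, and Corollary \ref{sharp} shows that the exponent $1+p/2$ is optimal. The displayed estimate says little about eigenvalues below $-\e^{-1-p/2}$. These are covered by Theorem \ref{deep}, which gives every negative eigenvalue up to $O(1)$. Section 4.6 treats the threshold, where there turns out to be no blinking, and the stable eigenvalues. Section 5 draws the conclusions.

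The model by extensions and formula \eqref{dTheta} for $p=2$ come from \cite{NPT}. Apart from textbook spectral theory and the properties of Bessel functions in \cite[Ch.\,10]{NIST}, the proofs are self-contained.

\section{Solutions near the sharp and the blunted tip.}

\subsection{The limit equation.}
Let $\omega^z$ be the section of the cusp at height $z$, and let $S(z)=|\omega|z^{p(n-1)}$ be its measure. A prime denotes $d/dz$. Dimension reduction leads to the equation
\begin{equation}\label{ode}
\cL\phi:=-S^{-1}(S\phi')'-Az^{-p}\phi=0 .
\end{equation}
We use its solutions $w^+$ and $w^-=\overline{w^+}$, where
$$w^+(z)=\begin{cases}
(2\mu|\omega|)^{-1/2}z^{i\mu-\gamma},&p=2,\ a>a_\dagger,\\
(2|\omega|)^{-1/2}z^{-\gamma}(\ln(z/s)-i),&p=2,\ a=a_\dagger,\\
\big(\frac{\pi z}{2(p-2)S(z)}\big)^{1/2}H^{(2)}_\varkappa\big(\frac{2\sqrt A}{p-2}z^{1-p/2}\big),&p>2.
\end{cases}$$
Here $\mu=(A-\gamma^2)^{1/2}$, $\varkappa=(p(n-1)-1)/(p-2)$, and $H_\varkappa^{(2)}$ is the Hankel function. The scale $s>0$ equals $1$ except in the proof of Lemma \ref{KD}. Put $l(z)=1+|\ln(z/s)|$ at the threshold and $l=1$ above it. For $0<z\le d$,
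\begin{equation}\label{waves}
S\big((w^+)'w^--w^+(w^-)'\big)=i,\quad
S^{1/2}\big(|w^\pm|+z^{p/2}|(w^\pm)'|\big)\le Cz^{p/4}l(z).
\end{equation}
Also $\int_0^tz^{p/2}l(z)^2dz\le Cl(t)^2h(t)$, and above the threshold $S|w^+|^2\asymp z^{p/2}$.

The constants in these bounds and in Sections 2.2--2.3 do not depend on $s$. No constant $C$ or $c$ depends on $\e$. The assumption $p\ge2$ enters through the inequalities $z^{p-1}\le z^{p/2}\le z$ and $z^p\le h(z)$, which we use without comment.

\subsection{Weak formulation.}
Let $\e\ge0$ be small, with $\Omega^0=\Omega$. A function is \emph{admissible} if it belongs to $H^1(\Omega^\e)$ and, when $\e=0$, vanishes near $\cO$. Put
$$q(u,\psi)=(\nabla u,\nabla\psi)_{\Omega^\e}-a(u,\psi)_{\partial\Omega^\e\smallsetminus\omega^\e}-a_*(u,\psi)_{\omega^\e},$$
the last term being absent for $\e=0$. Problem \eqref{P} has $a_*=a$. In Section 2 only, we allow any real $a_*$ with $|a_*|\le n/\e$. Let $\cD^\e$ consist of those $u\in L^2(\Omega^\e)$ which lie in $H^1(\Omega^t)$ for all positive $t\ge\e$ and satisfy
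\begin{equation}\label{weak}
q(u,\psi)=(f,\psi)\quad\text{for all admissible }\psi
\end{equation}
with some $f\in L^2(\Omega^\e)$. Then $f=-\Delta u$. We write $\|\cdot\|$, $\|\cdot\|_{(t)}$ and $\|\cdot\|_z$ for the $L^2$-norms on $\Omega^\e$, $\Pi^t\cap\Omega^\e$ and $\omega^z$. Cut-off functions of $z$ are continued to $\Omega^d$ by constants.

In the cusp we split $u=w+v$, where $w(z)$ is the mean of $u$ over $\omega^z$. Functions with zero mean on each section are called \emph{transversal}. By scaling the Poincar\'e and trace inequalities in $\omega$,
\begin{gather}
z^{-p}\|v\|_z+z^{-p/2}\|v\|_{L^2(\partial\omega^z)}+S^{-1/2}\|v\|_{L^1(\partial\omega^z)}\le C\|\nabla_yv\|_z,\label{poin}\\
\|u\|^2_{L^2(\partial\omega^z)}\le C\|u\|_z\big(z^{-p}\|u\|_z+\|\nabla_yu\|_z\big).\label{tr}
\end{gather}
The lateral surface element is $\sigma\,ds_y\,dz$, where
$$\sigma=\big(1+p^2z^{2p-2}(\eta\cdot\nu_\omega)^2\big)^{1/2},\qquad 0\le\sigma-1\le Cz^{2p-2},$$
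and $\nu_\omega$ is the unit normal to $\partial\omega$.

Suppose that $u$ is admissible and vanishes in $\Omega^d$. If $\e>0$, we differentiate $z^{p(n-1)-1}\int_\omega|u(z^p\eta,z)|^2d\eta$, drop the non-negative derivative of the power, and integrate over $(\e,d)$. This gives
\begin{equation}\label{end}
\|u\|_\e^2\le C\e\|z^{-1}u\|\,\|\nabla u\|.
\end{equation}
From \eqref{poin}--\eqref{end} we obtain
\begin{equation}\label{gard}
q(u,u)\ge\tfrac12\|\nabla u\|^2-C\|z^{-p/2}u\|^2,\qquad q(v,v)\ge\tfrac14\|\nabla v\|^2.
\end{equation}
The second inequality holds for admissible transversal $v$ supported in $\{z\le2t_0\}$, with a small fixed $t_0>0$. For real Lipschitz $\rho(z)$ we shall use the identity
\begin{equation}\label{ims}
q(\rho u,\rho u)=\operatorname{Re}q(u,\rho^2u)+\|\rho'u\|^2 .
\end{equation}

Differentiating $w=|\omega|^{-1}\int_\omega u(z^p\eta,z)d\eta$ gives
\begin{equation}\label{flux}
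Sw'=F+r_1,\qquad F=\int_{\omega^z}\partial_zu\,dy,\qquad r_1=pz^{p-1}\int_{\omega^z}\eta\cdot\nabla_yv\,dy .
\end{equation}
In particular $\|w'\|_z\le C\|\nabla u\|_z$. Applying \eqref{flux} to an admissible transversal $\psi$ supported in the cusp, we find
\begin{gather}
q(w,\psi)=-(pz^{p-1}w'\eta,\nabla_y\psi)-a\int w\int_{\partial\omega^z}\sigma\overline\psi\,ds_y\,dz,\label{cross0}\\
|q(w,\psi)|\le C\int\big(\|w\|_z+z^{p-1}\|w'\|_z\big)\|\nabla_y\psi\|_z\,dz.\label{cross}
\end{gather}

\begin{lemma}\label{transv}
Let $2\e\le t\le t_0$, $t>0$, and let $v$ be transversal and of class $H^1$ away from $\cO$. Suppose that $|q(v,\psi)|\le M\|\nabla\psi\|$ for all admissible transversal $\psi$ supported in $\{z\le3t/2\}$. Then
$$\|\nabla v\|_{(t)}\le C\big(M+\|z^{p-1}\nabla_yv\|_{(3t/2)}\big).$$
\end{lemma}

\begin{proof}
Take a cut-off $\rho$ with $|\rho'|\le C/z$, equal to $1$ for $z\le t$ and to $0$ for $z\ge3t/2$. If $\e=0$, cut it off also near $\cO$, keeping this bound. By \eqref{gard} and \eqref{ims},
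$$\tfrac14\|\nabla(\rho v)\|^2\le M\big(\|\nabla(\rho v)\|+\|\rho'v\|\big)+\|\rho'v\|^2 .$$
By \eqref{poin}, $\|\rho'v\|\le C\|z^{p-1}\nabla_yv\|_{(3t/2)}$. Fatou's lemma removes the cut-off near $\cO$.
\end{proof}

\subsection{Theorem on amplitudes.}
Let $u\in\cD^\e$. Testing \eqref{weak} with functions of $z$ shows that $F$ is locally absolutely continuous and
$$-F'=Az^{-p}Sw+r_2+\int_{\omega^z}f\,dy,\qquad r_2=a\int_{\partial\omega^z}\big(v+(\sigma-1)u\big)ds_y .$$
For $\e>0$ it also gives the exact relation
\begin{equation}\label{bc}
F(\e)+a_*S(\e)w(\e)=0 .
\end{equation}
By \eqref{poin},
\begin{equation}\label{rem}
|r_1|\le Cz^{p-1}S^{1/2}\|\nabla_yv\|_z,\qquad |r_2|\le CS^{1/2}\big(\|w\|_z+\|\nabla_yv\|_z\big).
\end{equation}
We define the \emph{amplitudes} $b(z)=(b_+(z),b_-(z))$ of $u$ by
$$w=b_+w^++b_-w^-,\qquad F=S\big(b_+(w^+)'+b_-(w^-)'\big).$$
For two functions $u^1,u^2$, the Wronskian in \eqref{waves} gives
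$$F^1\overline{w^2}-w^1\overline{F^2}=i\big(b_+^1\overline{b_+^2}-b_-^1\overline{b_-^2}\big)=:[b^1,b^2].$$
If $\phi=e_+w^++e_-w^-$ with a constant vector $\mathbf e=(e_+,e_-)$, then $[b,\mathbf e]=F\overline\phi-Sw\overline{\phi'}$, and hence
\begin{equation}\label{db}
[b,\mathbf e]'=-\Big(r_2+\int_{\omega^z}f\,dy\Big)\overline\phi-r_1\overline{\phi'} .
\end{equation}
It follows from \eqref{waves} and \eqref{rem} that
\begin{equation}\label{db2}
|b'|\le Cz^{p/4}l(z)\big(\|w\|_z+\|\nabla v\|_z+\|f\|_z\big).
\end{equation}

\begin{theorem}\label{amp}
Let $u\in\cD^\e$, $2\e\le t\le t_0$, $t>0$, and put
$$X=\|u\|_{(2t)}+h(t)\|f\|_{(2t)},\qquad Y=\|u\|_{(2t)}+\|f\|_{(2t)} .$$
Then
\begin{align}
\|z^{p/2}\nabla u\|_{(t)}+\|\nabla v\|_{(t)}&\le CX,\label{a}\\
\textstyle\int_\e^t|b'|\,dz&\le Cl(t)h(t)^{1/2}Y,\label{b}\\
\textstyle\sup_{(\e,t)}|b|&\le Cl(t)h(t)^{-1/2}X,\label{c}\\
\|u\|_{(t)}&\le Cl(t)h(t)^{1/2}\textstyle\sup_{(\e,t)}|b|+Ct^pX.\label{d}
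\end{align}
In particular, for $\e=0$ the limit $b(0)$ exists.
\end{theorem}

\begin{proof}
Use \eqref{ims} with $\rho$ equal to $z^{p/2}$ times a cut-off which is $1$ for $z\le3t/2$ and $0$ for $z\ge2t$. If $\e=0$, cut off near $\cO$ as in Lemma \ref{transv}. Since $|\rho'|\le C$, \eqref{weak} and \eqref{gard} give $\|z^{p/2}\nabla u\|_{(3t/2)}\le CX$. For transversal $\psi$ we have $q(v,\psi)=(f,\psi)-q(w,\psi)$. By \eqref{poin} and \eqref{cross}, Lemma \ref{transv} applies with $M=CX$. This proves \eqref{a}.

Estimate \eqref{b} follows from \eqref{db2}, \eqref{a} and the Cauchy--Schwarz inequality. Next, \eqref{waves} gives
$$|b(z)|\le Cl(z)z^{-p/4}\big(\|u\|_z+z^{p/2}\|\nabla u\|_z\big).$$
Averaging this over $(t/2,t)$ and adding \eqref{b} proves \eqref{c}. Finally, \eqref{d} follows from \eqref{waves} for $w$, and from \eqref{poin} and \eqref{a} for $v$.
\end{proof}

Let $\chi_t(z)$ equal $0$ for $z\le t$ and $1$ for $z\ge2t$, and be linear in between. Take $u^j\in\cD^{\e_j}$ with $\e_j\le t$, $j=1,2$. Testing the equation for each with $\chi_t$ times the other gives
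$$D_t(u^1,u^2):=(\chi_tf^1,u^2)-(\chi_tu^1,f^2)=\int\chi_t'\big(\overline{u^2}\,\partial_zu^1-u^1\partial_z\overline{u^2}\big)dx .$$
The integral of $\overline{u^2}\partial_zu^1$ over $\omega^z$ is $F^1\overline{w^2}+\int_{\omega^z}\overline{v^2}\partial_zv^1dy$. By \eqref{poin} we obtain the Green formula
\begin{equation}\label{green}
D_t(u^1,u^2)=\frac1t\int_t^{2t}[b^1,b^2]\,dz+O\big(t^{p-1}\|\nabla v^1\|_{(2t)}\|\nabla v^2\|_{(2t)}\big).
\end{equation}
For $u^1,u^2\in\cD^0$, the limit $t\to0$ gives
\begin{equation}\label{green0}
(f^1,u^2)-(u^1,f^2)=[b^1(0),b^2(0)].
\end{equation}

\begin{lemma}\label{comp}
Let $0\le\e_k\to0$, $u^k\in\cD^{\e_k}$ and $\|u^k\|+\|f^k\|\le C$. Extend these functions by zero to $\Omega$. Then there is $u\in\cD^0$ such that, along a subsequence, $u^k\to u$ strongly and $f^k\to f$ weakly in $L^2(\Omega)$, and $b^k(\e_k)\to b(0)$.
\end{lemma}

\begin{proof}
Identity \eqref{ims} with $\rho=\chi_{t/2}$ and the trace inequality in $\Omega^{t/2}$ bound $u^k$ in each $H^1(\Omega^t)$. By \eqref{c} at $t_0$ and \eqref{d}, $\|u^k\|_{(t)}\le Cl(t)h(t)^{1/2}$ for $t\ge2\e_k$. So a subsequence converges weakly in each $H^1(\Omega^t)$ and strongly in $L^2(\Omega)$, and \eqref{weak} passes to the limit. The mean of $b^k$ over $(t/2,t)$ converges to that of $b$. By \eqref{b}, these means differ from $b^k(\e_k)$ and $b(0)$ by $O(l(t)h(t)^{1/2})$.
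\end{proof}

\subsection{Self-adjoint extensions.}
Let $\cA_{\max}$ be the operator $u\mapsto f$ on $\cD^0$. Let $\cA$ and $\cA_\theta$, $\theta\in\R$, be its restrictions by the conditions $b(0)=0$ and $b_+(0)=e^{i\theta}b_-(0)$, respectively. For $p=2$ the $\cA_\theta$ are the extensions used in \cite{NPT}.

\begin{theorem}\label{ext}
Each $\cA_\theta$ is self-adjoint and has compact resolvent. The map $\cD^0\ni u\mapsto b(0)\in\mathbb C^2$ is onto. Thus $\cA$ has deficiency indices $(1,1)$, and the $\cA_\theta$ are all its self-adjoint extensions.
\end{theorem}

\begin{proof}
Symmetry follows from \eqref{green0}. Consider the real solution $\phi=e^{i\theta/2}w^++e^{-i\theta/2}w^-$. There are $\e_k\to0$ for which $a_*=-\phi'(\e_k)/\phi(\e_k)$ satisfies $|a_*|\le n/\e_k$. Indeed, above the threshold $\phi$ oscillates and we take zeros of $\phi'$, while at the threshold $z\phi'/\phi\to-\gamma$.

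Given $g\in L^2(\Omega)$, solve \eqref{weak} in $\Omega^{\e_k}$ with this $a_*$ and with $f^k=g\pm iu^k$. Then $\|u^k\|\le\|g\|$, and \eqref{bc} means that $b_+^k(\e_k)=e^{i\theta}b_-^k(\e_k)$. Lemma \ref{comp} yields a solution of $(\cA_\theta\mp i)u=g$, so $\cA_\theta$ is self-adjoint. The same lemma with $\e_k=0$ gives compactness.

Suppose that $u\mapsto b(0)$ is not onto. Then $\cA=\cA_\theta$ for some $\theta$, and \eqref{green0} gives $\cA_{\max}\subset\cA^*=\cA$. So $b(0)=0$ on all of $\cD^0$. Fix a real regular point $\lambda$ of $\cA$, and a smooth $\rho$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For small $t$ put
$$g=\cL\big(\rho(z/t)w^+\big),\qquad u=(\cA-\lambda)^{-1}g,$$
and write $l=l(t)$, $h=h(t)$. The function $g$ is supported in $\{t/2\le z\le t\}$, and $\|u\|+\|f\|\le C\|g\|\le Clh^{-1/2}$. Since $b(0)=0$, estimates \eqref{b}, \eqref{d} and \eqref{a} give in turn
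$$\sup_{(0,4t)}|b|\le Cl^2,\qquad \|u\|_{(4t)}+\|\nabla v\|_{(2t)}\le Cl^3h^{1/2}.$$
Integrating \eqref{db}, we find for $t\le z\le2t$ and $t\to0$ that
$$[b(z),\mathbf e]=-\int_0^tSg\overline\phi\,dz+o(1)=[(1,0),\mathbf e]+o(1)$$
for each $\mathbf e$ and its solution $\phi$. Thus $b(z)\to(1,0)$, and $D_t(u,u)\to i$ by \eqref{green}. But $D_t(u,u)=0$, because $f=\lambda u$ on the support of $\chi_t$. This contradiction proves surjectivity.

Finally, $\cA$ is a closed, densely defined restriction of $\cA_\theta$ of codimension one. The last assertion now follows from \eqref{green0}.
\end{proof}

\section{Spectra of the extensions.}

\subsection{Trapped modes and the scattering phase.}
As in \cite{NPT}, the elements of $\cT(\lambda)=\ker(\cA-\lambda)$ are called trapped modes. They are eigenfunctions of every $\cA_\theta$. Hence $\dim\cT(\lambda)<\infty$, and the set $\Sigma=\{\lambda:\cT(\lambda)\ne\{0\}\}\subset\R$ has no finite accumulation point.

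\begin{theorem}\label{phase}
For $\lambda\in\R$ one has $\ker(\cA_{\max}-\lambda)=\cT(\lambda)\oplus\mathbb CZ_\lambda$, where $Z_\lambda\perp\cT(\lambda)$ has amplitudes $b(0)=(e^{i\Theta(\lambda)},1)$. The functions $Z_\lambda$ and $\Theta:\R\to\R$ are real-analytic in $\lambda$, and
\begin{equation}\label{dTheta}
\partial_\lambda\Theta(\lambda)=-\|Z_\lambda\|^2 .
\end{equation}
Above the threshold $\|Z_\lambda\|^2\ge c(1+|\lambda|)^{-1}$, so that $\Theta(\R)=\R$.
\end{theorem}

\begin{proof}
Fix $\lambda_0\in\R$. By \eqref{green0}, $|b_+(0)|=|b_-(0)|$ on $\ker(\cA_{\max}-\lambda_0)$, so these amplitudes span at most one line. We can therefore choose $\theta$ with $\ker(\cA_\theta-\lambda_0)=\cT(\lambda_0)$. By Theorem \ref{ext} there is $u_0\in\cD^0$ outside the domain of $\cA_\theta$, and we may assume $u_0\perp\cT(\lambda_0)$. Then $(\cA_{\max}-\lambda)u_0\perp\cT(\lambda_0)$ by \eqref{green0}. With the resolvent taken on $\cT(\lambda_0)^\perp$, the function
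$$u_0-(\cA_\theta-\lambda)^{-1}(\cA_{\max}-\lambda)u_0$$
is analytic near $\lambda_0$ in the graph norm. It lies in $\ker(\cA_{\max}-\lambda)$, is orthogonal to $\cT(\lambda_0)$, and has $b(0)\neq0$. Dividing by $b_-(0)$ gives $Z_\lambda$.

By \eqref{green0}, $(\lambda-\lambda_0)(Z_\lambda,Z_{\lambda_0})=i(e^{i(\Theta(\lambda)-\Theta(\lambda_0))}-1)$, which implies \eqref{dTheta}. The lower bound is \eqref{c} with $h(t)=h(t_0)/(1+|\lambda|)$.
\end{proof}

\subsection{The spectral curve.}
Let $J$ be a non-decreasing integer-valued step function with jump $\dim\cT(\lambda)$ at each $\lambda$, and put $\Xi=\Theta-2\pi J$. This function is strictly decreasing and is determined up to an additive constant in $2\pi\Z$. Define
\begin{equation}\label{L}
L(\theta)=\lambda\quad\Longleftrightarrow\quad\Xi(\lambda+0)\le\theta\le\Xi(\lambda-0),
\end{equation}
and $L(\theta)=-\infty$ for $\theta\ge\Xi(-\infty)$.

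The interval in \eqref{L} contains $\dim\cT(\lambda)+1$ points of a progression $\theta+2\pi\Z$ if $\theta\equiv\Theta(\lambda)$ mod $2\pi$, and $\dim\cT(\lambda)$ points otherwise. By Theorem \ref{phase}, \emph{the finite numbers $L(\theta-2\pi m)$, $m\in\Z$, are exactly the eigenvalues of $\cA_\theta$, in non-decreasing order and with multiplicities}. Since $-\Delta$ is unbounded above on $C_c^\infty(\Omega)$, it follows that $\Xi(+\infty)=-\infty$.

Thus $L:\R\to[-\infty,\infty)$ is continuous and non-increasing. It has a plateau of length $2\pi\dim\cT(\lambda)$ at each level $\lambda\in\Sigma$. At other finite levels it is analytic, with slope $-\|Z_\lambda\|^{-2}$. Above the threshold it maps $\R$ onto $\R$.

The number of eigenvalues of $\cA_\theta$ in $[-1,1]$ is bounded uniformly in $\theta$. We may therefore fix $g_0\in(0,1/6)$ so that for every $\theta$ there is $\lambda_0$ with
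\begin{equation}\label{gap}
|\lambda_0|\le\tfrac12,\qquad \operatorname{dist}(\lambda_0,\operatorname{spec}\cA_\theta)\ge3g_0 .
\end{equation}

\section{Eigenvalues in the blunted domain.}

\subsection{Choice of the extension.}
From now on $a_*=a$, $\e>0$ is small, $h=h(\e)$ and $\chi=\chi_\e$. Put $G=(w^+)'+aw^+$. Condition \eqref{bc} says that $b_+(\e)=e^{iT(\e)}b_-(\e)$, where $e^{iT}=-\overline G/G$. (The minus sign is missing in \cite[(4.2)]{NPT}.) We take the branch
\begin{equation}\label{T}
T=\pi-2\vartheta-2\operatorname{Arg}(G/w^+).
\end{equation}
Here $\vartheta$ is a continuous argument of $w^+$, and $\operatorname{Arg}(G/w^+)\in(0,\pi)$ because $\operatorname{Im}(G/w^+)=\vartheta'=(2S|w^+|^2)^{-1}>0$. We choose $\vartheta$ so that
\begin{equation}\label{Texp}
T(\e)=\begin{cases}
2\mu|\ln\e|-2\arctan\frac{\gamma-a\e}{\mu},&p=2,\ a>a_\dagger,\\
\pi-2\operatorname{arccot}\big(|\ln\e|+\frac1{\gamma-a\e}\big),&p=2,\ a=a_\dagger,\\
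\frac{4\sqrt A}{p-2}\,\e^{1-p/2}-(\varkappa+\frac12)\pi+o(1),&p>2 .
\end{cases}
\end{equation}
The solution
$$\phi=e^{iT(\e)}w^++w^-,\qquad \mathbf e=(e^{iT(\e)},1),$$
of \eqref{ode} satisfies $\phi'(\e)+a\phi(\e)=0$ and $\phi(\e)=i/(SG)(\e)$. From
$$G'=(a-S'/S)G-(Az^{-p}+a^2-aS'/S)w^+$$
we get
\begin{equation}\label{dT}
-T'(\e)=2\operatorname{Im}\frac{G'(\e)}{G(\e)}=\big((A\e^{-p}+a^2)S(\e)-aS'(\e)\big)|\phi(\e)|^2 .
\end{equation}
Above the threshold this is asymptotic to $2\mu/\e$ for $p=2$, and to $2\sqrt A\,\e^{-p/2}$ for $p>2$.

\subsection{Comparison of the two operators.}
Let $B_1,B_2$ be the operators $\cB^\e$ and $\cA_{T(\e)}$ \emph{in either order}, and write $\la\lambda\ra=(1+\lambda^2)^{1/2}$. For $u^j$ in the domain of $B_j$ put
$$X_j=\|u^j\|_{(4\e)}+h\|B_ju^j\|_{(4\e)},\qquad Y_j=\|u^j\|_{(4\e)}+\|B_ju^j\|_{(4\e)} .$$
For both operators the amplitude at the end of the cusp, $b(\e)$ or $b(0)$, is a multiple of $\mathbf e$. This is what the next lemma uses.

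\begin{lemma}\label{KD}
One has
\begin{gather}
\|u^j\|_{(4\e)}^2\le Ch\|u^j\|\,\|\la B_j\ra u^j\|,\label{K}\\
|D_\e(u^1,u^2)|\le C(X_1Y_2+Y_1X_2).\label{D}
\end{gather}
\end{lemma}

\begin{proof}
At the threshold we take $s=\e$, so that $l(2\e)$ and $l(4\e)$ are bounded in all cases. A change of $s$ is a constant change of basis for the solutions of \eqref{ode}, and it preserves the bracket. Drop the index $j$. We claim that for $4\e\le t\le t_0$
\begin{equation}\label{claim}
\sup_{z<4\e}|b|\le CM_t,\qquad M_t=h(t)^{-1/2}\big(\|u\|+h(t)\|f\|\big).
\end{equation}
Above the threshold this is \eqref{c}. At the threshold, the end amplitude corresponds to a solution
$$c_1z^{-\gamma}\big(\ln(z/\e)+(\gamma-a\e)^{-1}\big).$$
The coefficient $c_1=(2|\omega|)^{-1/2}(b_++b_-)$ of the logarithm does not depend on $s$. So \eqref{c} with $s=t$ gives $|c_1|\le CM_t$. For $s=\e$ the end amplitude is $O(|c_1|)$, and \eqref{b} at $4\e$ gives \eqref{claim}.

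By \eqref{d} and \eqref{claim}, $\|u\|_{(4\e)}\le Ch^{1/2}M_t$. The choice $h(t)=h(t_0)\|u\|/(\|u\|+\|f\|)$ proves \eqref{K} if it gives $t\ge4\e$. Otherwise $\|u\|\le Ch(\|u\|+\|f\|)$, and \eqref{K} is trivial.

The bracket of the two end amplitudes is zero. By Theorem \ref{amp} with $t=2\e$, for $z<2\e$ the vector $b^j$ has size $O(h^{-1/2}X_j)$ and variation $O(h^{1/2}Y_j)$. Also $\|\nabla v^j\|_{(2\e)}\le CX_j\le CY_j$. Now \eqref{green} gives \eqref{D}.
\end{proof}

Applying \eqref{K} to $u^j$ and to $B_ju^j$, we see that for $0<M\le3/h$ the bounds $\|\la B_j\ra^ku^j\|\le M^k$, $k=0,1,2$, imply
\begin{equation}\label{order}
X_j\le C(hM)^{1/2},\qquad Y_j\le CM(hM)^{1/2}.
\end{equation}
If these bounds hold for both $j$, then $|D_\e(u^1,u^2)|\le ChM^2$.

Let $E_j$ be the spectral measure of $B_j$, and let $N_j(I)$ be the rank of $E_j(I)$. The next proof adapts the $\sin\Theta$ argument of Davis and Kahan \cite{DK} and the integral solution of Sylvester's equation, see \cite{BR}.

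\begin{lemma}\label{count}
There is $K\ge1$ with the following property. If $R\ge1$, $KhR\le1$, $[\alpha,\beta]\subset[-R,R]$ and $\delta=KhR^2$, then
$$N_1([\alpha,\beta])\le N_2([\alpha-\delta,\beta+\delta]).$$
An endpoint which lies in $[-1,1]$ at distance at least $g_0$ from both spectra need not be shifted by $\delta$.
\end{lemma}

\begin{proof}
For a set $I$ put $\kappa(I)=\|E_2(I)\chi E_1([\alpha,\beta])\|$. Below, $u^1$ and $u^2$ are unit vectors in the ranges of $E_1([\alpha,\beta])$ and $E_2(I)$. Note that $\delta\le R$.

First let $I=\{|\lambda|>2R\}$. Then
$$(\chi u^1,u^2)=(\chi B_1u^1,B_2^{-1}u^2)-D_\e(u^1,B_2^{-1}u^2).$$
The first term is at most $\kappa(I)/2$ in modulus. For $B_2^{-1}u^2$ we have $Y_2\le2$ and, by \eqref{K}, $X_2\le C(h/R)^{1/2}$. For $u^1$ we use \eqref{order} with $M=3R$. Thus $\kappa(I)\le C(hR)^{1/2}\le CK^{-1/2}$.

Next let $I=(\beta+\delta,2R]$, and put
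$$u^1(\tau)=e^{\tau(B_1-\beta)}u^1,\qquad u^2(\tau)=e^{-\tau(B_2-\beta)}u^2 .$$
Differentiating $(\chi u^1(\tau),u^2(\tau))$ gives
\begin{equation}\label{syl}
(\chi u^1,u^2)=-\int_0^\infty D_\e\big(u^1(\tau),u^2(\tau)\big)\,d\tau .
\end{equation}
By \eqref{order} the integrand is $O(hR^2e^{-\delta\tau})$, so $\kappa(I)\le C/K$.

If $\beta$ is an endpoint of the special kind, take $I=(\beta,2R]$ instead. Then $\la\lambda\ra\le C|\lambda-\beta|$ on both spectra. So \eqref{order} applies to $u^1(\tau)$ and $u^2(\tau)$ with $M=\min(3R,C/\tau)$, and \eqref{syl} gives
$$\kappa(I)\le Ch\int_0^\infty\min(R,1/\tau)^2d\tau\le ChR\le C/K .$$
The endpoint $\alpha$ is treated symmetrically.

Finally, $\|\chi u^1\|\ge1-CK^{-1/2}$ by \eqref{K}. For large $K$, the spectral projection of $\chi u^1$ onto the asserted interval is therefore non-zero for every $u^1$. This proves the inequality of ranks.
\end{proof}

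\subsection{Approximation of the whole spectrum.}
Let $\rho(z)$ be smooth, equal to $1$ near $\e$ and to $0$ for $z\ge2\e$, with $|\rho'|\le C/\e$. For small $|\tau|$ the map
\begin{equation}\label{flow}
(\eta,z)\mapsto(\eta,z+\tau\rho(z))
\end{equation}
takes $\Omega^\e$ onto $\Omega^{\e+\tau}$. The pulled-back forms on $H^1(\Omega^\e)$ depend smoothly on $\tau$. Hence each $\lambda_m^\e$ is continuous in $\e$, and differentiable where it is simple.

\begin{theorem}\label{main}
Let $p=2$ and $a\ge a_\dagger$, or let $p>2$ and $a>0$. The additive constant in $\Xi$ can be fixed in such a way that, for some $C,\e_0>0$,
\begin{equation}\label{mainest}
\big|\arctan\lambda_m^\e-\arctan L\big(T(\e)-2\pi m\big)\big|\le C\e^{1+p/2}
\end{equation}
for all $m\in\Z$ and all $\e\in(0,\e_0)$. In particular, if $|\lambda_m^\e|\le c\,\e^{-1-p/2}$ with a small fixed $c>0$, then
$$\big|\lambda_m^\e-L(T(\e)-2\pi m)\big|\le C\e^{1+p/2}\big(1+|\lambda_m^\e|^2\big).$$
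\end{theorem}

\begin{proof}
Take $\lambda_0$ from \eqref{gap} with $\theta=T(\e)$. For small $\e$, Lemma \ref{count} with $R=1$ shows that $\cB^\e$ has no spectrum within $g_0$ of $\lambda_0$. Number the eigenvalues of each operator as
$$\dots\le x_{-1}\le x_0<\lambda_0<x_1\le x_2\le\dots,$$
using $-\infty$ when the list is exhausted.

Fix $j$, and let $x,\tilde x$ be the two numbers with index $j$. Choose the notation so that $x$ belongs to $B_1$ and is the nearer one to $\lambda_0$. If $x=-\infty$ or $Kh\la x\ra>1$, both arctangents are within $Ch$ of the same value $\pm\pi/2$. Otherwise apply Lemma \ref{count} with $R=\la x\ra$ to the interval between $\lambda_0$ and $x$, leaving $\lambda_0$ in place. It gives $|\tilde x-x|\le Kh\la x\ra^2$. Since $\la\lambda\ra\ge c\la x\ra$ between $x$ and $\tilde x$, the arctangents again differ by at most $Ch$.

Put $\ell_m(\e)=\arctan L(T(\e)-2\pi m)$. We have found an integer $k(\e)$ such that
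$$|\arctan\lambda_m^\e-\ell_{m+k(\e)}(\e)|\le Ch(\e)\quad\text{for all }m\in\Z .$$
Choose $\e_0$ with $2Ch(\e_0)<g_0$ and fix $\e<\e_0$. By \eqref{gap}, $\ell_{j+1}(\e)-\ell_j(\e)\ge g_0$ for some $j$. Suppose that $k(\tilde\e)>k(\e)$ along a sequence $\tilde\e\to\e$. For $m=j-k(\e)$, continuity gives
$$\ell_{j+1}(\e)-Ch\le\arctan\lambda_m^\e\le\ell_j(\e)+Ch,$$
which is impossible. The case $k(\tilde\e)<k(\e)$ is excluded in the same way with $m=j+1-k(\e)$. So $k$ is locally constant, hence constant on $(0,\e_0)$. Replacing $\Xi$ by $\Xi+2\pi k$ proves \eqref{mainest}.
\end{proof}

We keep this normalization of $\Xi$ and $L$ from now on.

\subsection{Correction term, speed and sharpness.}
Let $W\in H^1(\omega)$ have zero mean and satisfy $\int_\omega\nabla W\cdot\nabla\psi\,d\eta=\int_{\partial\omega}\psi\,ds$ for all $\psi\in H^1(\omega)$ with zero mean. With $\phi$ from Section 4.1, put
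\begin{gather*}
\mathbf g=a\phi(z)\nabla W(\eta)+pz^{p-1}\phi'(z)\eta,\qquad P(\e)=\int_{\Pi^\e}|\phi|^2dx,\\
Q(\e)=\int_{\Pi^\e}|\mathbf g|^2dx+a\int_0^\e|\phi|^2\int_{\partial\omega^z}(\sigma-1)\,ds_y\,dz .
\end{gather*}
Above the threshold,
\begin{equation}\label{PQ}
ch\le P(\e)\le Ch,\qquad 0\le Q(\e)\le Ch .
\end{equation}
The upper bounds follow from \eqref{waves}. For the lower one, note that $S|\phi|^2\asymp z^{p/2}\cos^2(\vartheta(z)+T(\e)/2)$. On $(\e/2,\e)$ we have $\vartheta'\asymp\e^{-p/2}\ge\e^{-1}$, so the mean of the squared cosine there is bounded below.

\begin{theorem}\label{second}
Above the threshold, let $I$ be a compact interval disjoint from $\Sigma$. For small $\e$, every eigenvalue $\lambda=\lambda_m^\e\in I$ is simple and satisfies, uniformly,
\begin{gather}
\Xi(\lambda)=T(\e)-2\pi m-\lambda P(\e)-Q(\e)+O(\e^{p+1}),\label{two}\\
\frac{d\lambda_m^\e}{d\e}=-\frac{T'(\e)}{\|Z_\lambda\|^2}\,(1+o(1))>0 .\label{speed}
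\end{gather}
\end{theorem}

\begin{proof}
\emph{Step 1: normalization.} Near $I$ the function $\Xi$ is analytic with negative derivative. So Theorem \ref{main} gives simplicity, and it also gives
$$\delta:=\Xi(\lambda)-T(\e)+2\pi m=O(h).$$
By Lemma \ref{comp}, unit eigenfunctions with $\e\to0$ and $\lambda\to\lambda_*\in I$ converge along subsequences to unit multiples of $Z_{\lambda_*}/\|Z_{\lambda_*}\|$, together with their end amplitudes. We may therefore normalize the eigenfunction $u$ by $b(\e)=\mathbf e$, and then $\|u\|=\|Z_\lambda\|+o(1)$.

Let $U=w+v$ denote either $u$ or $Z_\lambda$, each on its own domain. By \eqref{c} at $t_0$ and \eqref{d}, $\|U\|_{(8\e)}\le Ch^{1/2}$. Then \eqref{a}, \eqref{b}, \eqref{flux} and \eqref{rem} give
\begin{equation}\label{first}
\begin{gathered}
\sup_{z<4\e}|b-\mathbf e|\le Ch,\qquad \|\nabla v\|_{(4\e)}\le Ch^{1/2},\\
\|w-\phi\|_{(4\e)}+\|z^{p/2}(w-\phi)'\|_{(4\e)}\le Ch^{3/2}.
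\end{gathered}
\end{equation}

\emph{Step 2: the transversal part.} Let $W_0$ be $|\eta|^2/2$ minus its mean over $\omega$, and put
$$V=z^p\big(a\phi W(\eta)+pz^{p-1}\phi'W_0(\eta)\big).$$
Then $V$ is transversal and $\nabla_yV=\mathbf g$. By \eqref{ode} and \eqref{waves},
$$\|\mathbf g\|_z+z^{-p/2}\|\partial_zV\|_z+z^{-p}\|V\|_z\le Cz^{p/4}.$$
For admissible transversal $\psi$ supported in $\{z\le3\e\}$,
$$q(v-V,\psi)=\lambda(v,\psi)-q(w-\phi,\psi)-q(\phi,\psi)-q(V,\psi).$$
By \eqref{cross0} and the definition of $W$, the term $q(\phi,\psi)$ equals $-(\mathbf g,\nabla_y\psi)$ plus an integral containing $\sigma-1$. The first part cancels against $(\nabla_yV,\nabla_y\psi)$.

We estimate what remains by \eqref{poin}, \eqref{end}, \eqref{cross} and \eqref{first}, in units of $h^{1/2}\|\nabla\psi\|$. The first two terms are $O(\e^{2p})$ and $O(h)$. The integral with $\sigma-1$ is $O(\e^{2p-2})$. The term $(\partial_zV,\partial_z\psi)$ is $O(\e^{p/2})$, and the boundary integrals of $V\overline\psi$ are $O(\e^p)$. Lemma \ref{transv} therefore gives
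\begin{equation}\label{corr}
\|\nabla_yv-\mathbf g\|_{(2\e)}\le C\e^{p/2}h^{1/2}.
\end{equation}

\emph{Step 3: proof of \eqref{two}.} Formula \eqref{db} can be written as
$$-[b,\mathbf e]'=\lambda Sw\overline\phi+\int_{\omega^z}\nabla_yv\cdot\overline{\mathbf g}\,dy+a\overline\phi\int_{\partial\omega^z}(\sigma-1)U\,ds_y .$$
Replacing $w$, $\nabla_yv$, $U$ by $\phi$, $\mathbf g$, $\phi$ turns the right-hand side into a real function $H(z)$ with $\int_0^\e H=\lambda P+Q$. By \eqref{first} and \eqref{corr}, the error has $L^1$-norm $O(\e^{p/2}h)=O(\e^{p+1})$ on $z<2\e$.

Let $b^u$ and $b^Z$ be the amplitudes of $u$ and $Z_\lambda$. Then $[b^u(\e),\mathbf e]=0$ and $[b^Z(0),\mathbf e]=i(e^{i\delta}-1)=-\delta+O(h^2)$. Since $[\mathbf e,\mathbf e]=0$, for $\e<z<2\e$ we get
\begin{align*}
[b^Z,b^u]&=[b^Z,\mathbf e]-\overline{[b^u,\mathbf e]}+O(h^2)\\
&=-\delta-\int_0^zH+\int_\e^zH+O(\e^{p+1}).
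\end{align*}
Insert this in \eqref{green} with $t=\e$. The left-hand side $D_\e(Z_\lambda,u)$ is zero and the remainder is $O(\e^{p-1}h)$. This proves \eqref{two}.

\emph{Step 4: proof of \eqref{speed}.} Let $\dot q$ and $\dot{\mathfrak m}$ be the derivatives at $\tau=0$ of $q$ and of the $L^2$-product, pulled back by \eqref{flow}. Then
$$\|u\|^2\,\frac{d\lambda_m^\e}{d\e}=\dot q(u,u)-\lambda\dot{\mathfrak m}(u,u).$$
The velocity field $\rho(z)(py/z,1)$ has gradient $O(1/\e)$ and is supported in $\{z\le2\e\}$. Hence $\dot{\mathfrak m}(u,u)=O(h/\e)$. By \eqref{tr} and \eqref{end}, the form $\dot q$ has norm $O(1/\e)$ with respect to $\|\nabla\cdot\|_{(2\e)}+\e^{-p/2}\|\cdot\|_{(2\e)}$. In this norm $\phi$ is $O(\e^{-p/2}h^{1/2})$ and, by \eqref{first}, $u-\phi$ is $O(h^{1/2})$. Thus $\dot q(u,u)=\dot q(\phi,\phi)+O(1)$.

Replacing $\sigma$ by $1$ changes $\dot q(\phi,\phi)$ by $O(h/\e)$ and turns it into
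$$\int_\e^{2\e}\Big((S'\rho-S\rho')|\phi'|^2-(Az^{-p}S\rho)'|\phi|^2\Big)dz-aS'(\e)|\phi(\e)|^2 .$$
By \eqref{ode} the integrand equals $-\big(\rho S(|\phi'|^2+Az^{-p}|\phi|^2)\big)'$. By \eqref{dT} the whole expression is $-T'(\e)$. Since this tends to $+\infty$, \eqref{speed} follows.
\end{proof}

The term $\lambda P(\e)$ in \eqref{two} depends on $\lambda$, so it cannot be absorbed into the extension parameter.

\begin{corollary}\label{sharp}
Above the threshold there are $c>0$, a bounded interval $I$ and a sequence $\e_k\to0$ with the following property. For every $k$ and every $\theta\in\R$, some eigenvalue of $\cB^{\e_k}$ in $I$ lies at distance at least $c\,\e_k^{1+p/2}$ from the spectrum of $\cA_\theta$.
\end{corollary}

\begin{proof}
Choose $\theta_0\notin\Theta(\Sigma)+2\pi\Z$ and $\e_k\to0$ with $T(\e_k)\equiv\theta_0$ mod $2\pi$. The points $\Theta^{-1}(\theta_0)$ and $\Theta^{-1}(\theta_0+2\pi)$ are distinct eigenvalues of $\cA_{\theta_0}$ outside $\Sigma$. By Theorem \ref{main} they are limits of eigenvalues $\lambda,\tilde\lambda$ of $\cB^{\e_k}$. By \eqref{two},
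$$\Theta(\lambda)-\Theta(\tilde\lambda)\equiv(\tilde\lambda-\lambda)P(\e_k)+O(\e_k^{p+1})\pmod{2\pi}.$$
If both $\lambda$ and $\tilde\lambda$ are within a small distance $r$ of $\operatorname{spec}\cA_\theta$, the left-hand side is $O(r)$ modulo $2\pi$. By \eqref{PQ}, $r\ge ch(\e_k)$ for large $k$.
\end{proof}

\subsection{Large negative eigenvalues.}
Consider in $L^2((\e,\infty),S\,dz)$ the problem $\cL w=\Lambda w$, $w'(\e)+aw(\e)=0$. Its quadratic form is
$$\mathfrak t[w]=\int_\e^\infty S\big(|w'|^2-Az^{-p}|w|^2\big)dz-aS(\e)|w(\e)|^2,$$
and its essential spectrum is $[0,\infty)$. Let $\Lambda_1^\e\le\Lambda_2^\e\le\dots\le0$ be its min-max values. These are the negative eigenvalues, followed by zeros if there are only finitely many.

\begin{theorem}\label{deep}
For all small $\e$ and all $m\ge1$ one has $|\min(\lambda_m^\e,0)-\Lambda_m^\e|\le C$, with $C$ independent of $m$ and $\e$.
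\end{theorem}

\begin{proof}
For $u=w+v$ supported in $\{z\le t_0\}$, \eqref{gard} and \eqref{cross} give
\begin{equation}\label{low}
q(u,u)\ge\mathfrak t[w]-C_1\|z^{p/2}w'\|^2-C\|w\|^2 .
\end{equation}
Fix $t_1\le t_0$ with $C_1t_1^p\le1/2$. For $0\le\tau\le C_1$ let $\zeta_m(\tau)$ be the eigenvalues of the form $\mathfrak t[w]-\tau\|z^{p/2}w'\|^2$ on $(\e,t_1)$ with $w(t_1)=0$. Put $\zeta_m^-=\min(\zeta_m,0)$. Since $\sigma\ge1$, the min-max principle gives $\lambda_m^\e\le\zeta_m(0)$. It also gives $\Lambda_m^\e\le\zeta_m^-(0)$.

Take a smooth partition $\rho_1^2+\rho_2^2=1$ with $\rho_1=1$ for $z\le t_1/2$ and $\rho_1=0$ for $z\ge t_1$. By \eqref{ims} and the trace inequality in $\Omega^{t_1/2}$,
$$q(u,u)\ge q(\rho_1u,\rho_1u)-C\|u\|^2\quad\text{for all }u\in H^1(\Omega^\e).$$
Apply \eqref{low} to $\rho_1u$, whose mean has norm at most $\|u\|$. Imposing $m-1$ orthogonality conditions on this mean gives $\lambda_m^\e\ge\zeta_m^-(C_1)-C$. The same localization of $\mathfrak t$ gives $\Lambda_m^\e\ge\zeta_m^-(0)-C$.

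It remains to show that $\zeta_m^-$ is Lipschitz in $\tau$, uniformly in $m$ and $\e$. The eigenvalue $\zeta_m(\tau)$ is simple, and its derivative is $-\|z^{p/2}w'\|^2$, where $w$ is the real unit eigenfunction. If $\zeta_m(\tau)\le0$, testing its equation with $z^pw$ gives
$$\tfrac12\|z^{p/2}w'\|^2\le A+p\|z^{p-1}w'\|+a\e^pS(\e)w(\e)^2 .$$
As $z^pS$ increases, $\e^pS(\e)w(\e)^2\le2\|z^pw'\|$. Hence $\|z^{p/2}w'\|\le C$, as required.
\end{proof}

For $p=2$ the decaying solutions are $z^{-\gamma}K_{i\mu}(\sqrt{-\Lambda}\,z)$, with $\mu=0$ at the threshold. So the negative values $\Lambda_m^\e$ equal $-x_m^2\e^{-2}$, where $x_1>x_2>\dots$ are the positive roots of
\begin{equation}\label{bessel}
xK_{i\mu}'(x)=(\gamma-a\e)K_{i\mu}(x).
\end{equation}
For $p>2$ and fixed $m$ we get $\lambda_m^\e\sim-A\e^{-p}$. Indeed, $\mathfrak t[w]\ge-(A\e^{-p}+a^2)\|w\|^2$. On the other hand, for any fixed $r>1$, test functions supported in $(\e,r\e)$ give $\Lambda_m^\e\le-A(r\e)^{-p}+O(\e^{-2})$.

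\subsection{The threshold and the stable eigenvalues.}

\begin{theorem}\label{thr}
At the threshold $\cA_\pi$ is bounded below, and for each $m\ge1$ the eigenvalue $\lambda_m^\e$ converges to the $m$-th eigenvalue $\lambda_m$ of $\cA_\pi$. If $\lambda_m\notin\Sigma$, then
$$\lambda_m^\e=\lambda_m+2\|Z_{\lambda_m}\|^{-2}|\ln\e|^{-1}+O(|\ln\e|^{-2}).$$
\end{theorem}

\begin{proof}
Since $K_0>0>K_0'$, equation \eqref{bessel} has no roots. So $\lambda_1^\e\ge-C$ by Theorem \ref{deep}. By \eqref{Texp}, $T(\e)=\pi-2|\ln\e|^{-1}+O(|\ln\e|^{-2})$. Letting $\e\to0$ in \eqref{mainest}, we see that $L(\pi-2\pi m)$ is $-\infty$ for $m\le0$, and is the finite limit of $\lambda_m^\e$ for $m\ge1$. The expansion follows from \eqref{mainest} and \eqref{dTheta}.
\end{proof}

Thus no eigenvalue plummets or blinks at the threshold. Moreover, $T$ is strictly monotone there and has a finite limit. So the phase condition assumed in \cite[Thm.\,4.4]{NPT} cannot hold along a sequence tending to zero.

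Exponential decay of trapped modes was indicated for $p=2$ in \cite[\S3.2]{NPT}. We prove it with Agmon-type weights \cite{Ag} and deduce the following.

\begin{theorem}\label{stable}
For $\lambda\in\Sigma$ there are $c,C>0$ such that, for small $\e$, at least $\dim\cT(\lambda)$ eigenvalues of \eqref{P} lie within $C\exp(-c\,\e^{1-p})$ of $\lambda$.
\end{theorem}

\begin{proof}
Let $u\in\cT(\lambda)$ and $\|u\|=1$. Put
$$\rho=(1-\chi_t)\min\big(\exp(c_0z^{1-p}),R\big),$$
with small $c_0,t>0$ and large $R$. This weight is non-increasing, and $|\rho'|\le c_0pz^{-p}\rho$ for $z<t$. By \eqref{poin} and \eqref{a}, $\rho v$ and $\rho^2v$ are limits of admissible transversal functions in the norm $\|\nabla\cdot\|$. Hence \eqref{gard}, \eqref{ims} and \eqref{cross} give
$$\|\rho\nabla v\|\le CM+C_t,\qquad M:=\|\rho w\|+\|\rho z^{p-1}w'\|<\infty .$$
Here neither constant depends on $R$, and $C$ does not depend on $t$. Put $r=l(t)h(t)^{1/2}$. By \eqref{waves}, \eqref{flux} and \eqref{rem},
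$$M\le Cr\sup\rho|b|+Ct^{2p-2}\|\rho\nabla v\|.$$
Since $b(0)=0$ and $\rho$ is non-increasing, \eqref{db2} gives
$$\sup\rho|b|\le\int_0^{2t}\rho|b'|\,dz\le Cr\big(M+\|\rho\nabla v\|\big).$$
For small fixed $t$ these three inequalities bound $\|\rho u\|$ independently of $R$. Thus $\|u\|_{(4\e)}\le C\exp(-c\,\e^{1-p})$.

Now apply \eqref{D} with $B_2=\cB^\e$, noting that $D_\e(u,u^2)=(\chi u,(\lambda-\cB^\e)u^2)$. It gives
$$\|(\cB^\e-\lambda)\la\cB^\e\ra^{-1}\chi u\|\le C\exp(-c\,\e^{1-p})\|\chi u\|$$
for all $u\in\cT(\lambda)$. Multiplication by $\chi$ is injective on $\cT(\lambda)$ for small $\e$, so the spectral theorem completes the proof.
\end{proof}

\section{Conclusions and remaining questions.}

\subsection{Plummeting and blinking above the threshold.}
By Theorem \ref{main}, each $\lambda_m^\e$ tends to $-\infty$, following the curve $L$ one turn of the phase behind its predecessor. The plateaus of $L$ account for the stable eigenvalues. Between the plateaus the speed is \eqref{speed}, which is of order $\e^{-p/2}$.

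Fix $\lambda\notin\Sigma$. By \eqref{mainest}, the number of eigenvalues below $\lambda$ is
$$\Big\lfloor\frac{T(\e)-\Xi(\lambda)}{2\pi}+O(\e^{1+p/2})\Big\rfloor .$$
By \eqref{speed}, in a small fixed interval $(0,\e(\lambda))$ the equation $\lambda_m^\e=\lambda$ has at most one root $\e_m$. By continuity it has one for all large $m$. These roots are all the small values of $\e$ for which $\lambda$ is an eigenvalue, and they satisfy \eqref{two}. In particular,
$$\frac{\e_{m+1}}{\e_m}\to e^{-\pi/\mu}\quad(p=2),\qquad
\e_m\sim\Big(\frac{2\sqrt A}{\pi(p-2)m}\Big)^{2/(p-2)}\quad(p>2).$$

\subsection{The far end of the curve for the quadratic cusp.}
Let $p=2$ and $a>a_\dagger$. Let $\gamma_\mu=\arg\Gamma(1+i\mu)$, continuous in $\mu$ with $\gamma_0=0$. We claim that
\begin{equation}\label{tail}
L(\theta)=-4\exp\frac{\theta+\pi+2\gamma_\mu}{\mu}+O(1),\qquad\theta\to+\infty .
\end{equation}
This identifies the normalization in Theorem \ref{main} without reference to $\Omega^\e$. At the threshold it is identified by $L(\pi)=-\infty<L(-\pi)$.

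To prove \eqref{tail}, write $K_{i\mu}=-\pi(\sinh\pi\mu)^{-1}\operatorname{Im}I_{i\mu}$. Let $\alpha(x)$ be the continuous argument of $I_{i\mu}(x)$ with $\alpha(x)=\mu\ln(x/2)-\gamma_\mu+o(1)$ as $x\to0$. By the Wronskian relation, $I_{i\mu}$ has no positive zeros and $\alpha$ increases. Since $I_{i\mu}(x)\sim e^x(2\pi x)^{-1/2}$ locally uniformly in $\mu\ge0$, the limit $\alpha(+\infty)$ lies in $2\pi\Z$ and is continuous in $\mu$. It is therefore $0$, as it is for $\mu=0$.

Equation \eqref{ode} oscillates at infinity, so all $\Lambda_m^\e$ are negative. The $m$-th eigenfunction has $m-1$ zeros, whence $-m\pi<\alpha(x_m)<-(m-1)\pi$. Then \eqref{bessel} becomes
$$\alpha(x_m)+\operatorname{Arg}\Big(\frac{x_mI_{i\mu}'(x_m)}{I_{i\mu}(x_m)}-\gamma+a\e\Big)=-(m-1)\pi .$$
Fix $\theta$, and let $m\to\infty$ and $\e\to0$ with $T(\e)=\theta+2\pi m$. Then $x_m\to0$ and the quotient tends to $i\mu$. By \eqref{Texp},
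$$2\mu\ln\frac{x_m}{2\e}\to\theta+\pi+2\gamma_\mu .$$
Since $\lambda_m^\e\to L(\theta)$, Theorem \ref{deep} gives \eqref{tail}.

\subsection{What is not covered.}
For $p>2$ the integer in the normalization of $\Xi$ is shown to be independent of $m$ and $\e$, but we have not derived an analogue of \eqref{tail}. At the threshold we do not claim that the bound $C\e^2$ is optimal. For positive eigenvalues beyond $\e^{-1-p/2}$, estimate \eqref{mainest} says only that the corresponding model eigenvalues are large as well.

\end{document}
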